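\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

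\begin{document}
\title[Explicit exponents for power-free values]{Explicit exponents for power-free values on symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a symmetric variety over $\QQ$ of dimension $D$, with $H^{a+o(1)}$ integral points of height at most $H$. For any integer polynomial of degree $d$ that does not vanish on $Y$, we prove the expected asymptotic formula for its $r$-free values on $Y$, with a power saving, as soon as $r>(2D-1)d/a$. This range does not involve the spectral gap, and nothing is assumed about the singularities of the polynomial. On affine quadrics in $n\ge3$ variables we reach $r>d(n-1)/(n-2)$.
\end{abstract}

\subjclass[2020]{11N32 (11D45, 20G30)}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An integer is \emph{$r$-free} if no $r$th power of a prime divides it. Let $f\in\ZZ[X_1,\dots,X_n]$ have degree $d\ge1$. If $f$ has no repeated factor, the density of its $r$-free values on $\ZZ^n$ is known for $r\ge(3d+1)/4$, by work of Browning \cite{Br} and Lapkova--Xiao \cite{LX}. Browning and Gorodnik \cite{BG} posed the same problem on the integral points of a closed subvariety $Y\subset\mathbb{A}^n$. Their \emph{permeation number} $r^\square(Y,f)$ is the least $r\ge2$ for which the points $x\in Y(\ZZ)$ with $f(x)$ $r$-free are Zariski dense.

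We work in their setting. A connected semisimple group $G$ over $\QQ$ acts transitively on $Y\simeq G/L$ through an almost faithful representation $\iota:G\to\mathrm{GL}_n$, and
\begin{itemize}
\item[(i)] $L$ is the fixed group of a non-trivial involution defined over $\QQ$;
\item[(ii)] $L$ has no non-trivial $\QQ$-characters;
\item[(iii)] $G$ is $\QQ$-simple and simply connected;
\item[(iv)] $G(\RR)$ has no compact factors.
\end{itemize}
As noted in \cite[\S2.3]{BG}, $L$ is then connected and reductive. The stabilisers of rational points are inner forms of one another, so the conditions do not depend on the base point. We put $D=\dim Y$ and $\Gamma=G(\QQ)\cap\iota^{-1}(\mathrm{GL}_n(\ZZ))$. The set $Y(\ZZ)$ is a finite union of $\Gamma$-orbits.

Fix an orbit $\cO=\cO_\infty\times\prod'\cO_p$ of the adelic group $G(\mathbf A)$ that contains a point of $Y(\ZZ)$. Write $|x|=\max|x_i|$. By \cite[Cor.~6.10]{GOS}, the invariant measure $m_Y$ on $\cO_\infty$ satisfies
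\begin{equation}\label{vol}
m_Y\{x\in\cO_\infty:|x|\le H\}\sim vH^a(\log H)^b
\end{equation}
with $v,a>0$ and $b\ge0$. The number $N(H)$ of $x\in Y(\ZZ)\cap\cO$ with $|x|\le H$ has the same order of magnitude, and so $a\le D$. Let $N_r(H)$ count those of these points at which $f$ is $r$-free. Let $\nu_p$ be the proportion of $\cO_p\cap Y(\ZZ_p)$, for the invariant measure, on which $p^r\mid f$. The expected formula is
\begin{equation}\label{main}
N_r(H)=N(H)\prod_p(1-\nu_p)+O(H^{a-\delta})\quad\text{for some }\delta>0.
\end{equation}
Summing over the finitely many $\cO$ gives the count on all of $Y(\ZZ)$.

The main results of \cite{BG} (Theorems 1.1, 1.2 and 3.4) are that $r^\square(Y,f)$ is finite and that \eqref{main} holds for $r\ge r_0$, where $r_0$ is unspecified and depends on a spectral gap. They require \emph{Hypothesis-$\varrho$}: for each $j$, the polynomial $f$ has $O_j(p^{j(D-1)})$ zeros in $Y(\ZZ/p^j\ZZ)$. This restricts the singularities of $f$. It fails, for instance, for $X_1^3+2X_2^3$ on a diagonal quadric with $n\ge4$. Finiteness alone is also accessible to the affine sieve \cite{SGS}, which gives neither an explicit exponent nor an asymptotic formula.

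We remove the hypothesis and replace $r_0$ by an explicit geometric quantity.

\begin{theorem}\label{t1}
Let $Y$ satisfy (i)--(iv) and let $r>(2D-1)d/a$. If $f$ is $r$-free at one point of $Y(\ZZ)\cap\cO$, then $r^\square(Y,f)\le r$.
\end{theorem}

\begin{theorem}\label{t2}
Let $Y$ satisfy (i)--(iv), and let $f$ be any polynomial of degree $d$ that does not vanish identically on $Y$. Then \eqref{main} holds, with an absolutely convergent product, whenever
$$
r>\frac{(2D-1)\,d}{a}.
$$
The product is positive unless some $p^r$ divides $f$ on the whole of $\cO_p\cap Y(\ZZ_p)$.
\end{theorem}

When $L$ is semisimple and simply connected we have $\cO_p=Y(\QQ_p)$, so the last condition is the obvious local one.

For most $f$ the range can be widened. Let $\partial Y$ be the part at infinity of the closure of $Y$ in $\mathbb P^n$. Call $f$ \emph{non-degenerate} if its homogeneous part $f_d$ of degree $d$ vanishes identically on no $G$-orbit in $\partial Y(\overline\QQ)$. There are only finitely many such orbits, so a generic $f$ is non-degenerate.

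\begin{theorem}\label{t3}
If $f$ is non-degenerate, then the conclusions of Theorems \ref{t1} and \ref{t2} hold whenever
$$
r>\frac{\bigl(D+\sqrt{D(D-a)}\bigr)\,d}{a}.
$$
\end{theorem}

\begin{example}
For symmetric $k\times k$ matrices of a given non-zero determinant, with $k\ge3$, one has $D=\frac12k(k+1)-1$ and $a=\frac12k(k-1)$ (see \cite{DRS}). Thus $r>3d$ suffices for every $f$ and every $k$. For non-degenerate $f$ it suffices that $r>(1+O(k^{-1/2}))d$.
\end{example}

Next let $Y$ be the quadric
\begin{equation}\label{quad}
Q(X_1,\dots,X_n)=m,
\end{equation}
where $Q$ is a non-singular indefinite integral form, $n\ge3$ and $m\ne0$. When $n=3$ we assume that $-m\det Q$ is not a square. Here $D=n-1$ and $a=n-2$. For non-singular forms $f$ of degree $d\ge2$, \cite[Thms.~1.4 and 1.5]{BG} give \eqref{main} for
$$
r\ge\frac{dn^2}{n-1}\quad(n\ge4),\qquad r\ge4d^2+\frac43d\quad(n=3),
$$
while linear forms are treated there for all $r\ge2$. We know of no later improvement. The subsequent work \cite{BHB,CH,CHZ} on sieving quadrics concerns conditions of codimension two.

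\begin{theorem}\label{t4}
Let $Y$ be the quadric \eqref{quad}, and let $f$ be any polynomial of degree $d$ that does not vanish identically on $Y$. Then the conclusions of Theorems \ref{t1} and \ref{t2} hold whenever
$$
r>\frac{n-1}{n-2}\,d.
$$
In particular they hold for $r\ge2d+1$ for all $n\ge3$, and for $r\ge d+1$ once $n\ge d+3$.
\end{theorem}

This is the range $r>Dd/a$, which is a natural limit. Beyond it, the pairs consisting of a prime $p\le H^{d/r}$ and a zero of $f$ in $Y(\mathbb F_p)$ outnumber the points being counted. For general $Y$ we come within a factor of $2$ of this limit, but we have not been able to reach it. Nor do we reach the expected range $r\ge2$ for $f$ without repeated factors. Applied to polynomials in $X_1$ on $X_1X_2-X_3X_4=1$, that would settle the square-free problem in one variable, where the quartic case has only recently been announced \cite{OA}.

The difficulty lies in the set $\cB$ of points at which $p^r\mid f(x)$ for some large prime $p\asymp P$. In \cite{BG} this set is bounded, for general $Y$, by equidistribution modulo $p^2$. We use the spectral gap only at arbitrarily small scales, so that it affects $\delta$ but not $r$. If $\cB$ is large, then \S\ref{s2} provides many points $y$ with $\gamma y\in\cB$ for many small $\gamma\in\Gamma$. Each such $\gamma$ gives a congruence $p^r\mid f(\gamma y)$, with its own prime. In \S\ref{s4} we show that $2D-1$ of these congruences determine $y$, up to $O(1)$ choices, within a region containing about $P^{ar/d}$ points. As there are only $O(P^{2D-1})$ choices for the primes, this is impossible when $ar/d>2D-1$.

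Our auxiliary polynomials come from the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, combined with Coppersmith's use of powers of $f$ \cite{Co}. In several variables, the known obstacle to Coppersmith's method is that the auxiliary polynomials need not cut out a finite set (see \cite{CHHS}). We overcome it by exploiting the symmetry between the congruences. Quadrics are treated in \S\ref{s5}, starting from the lattices used in \cite{BM} and \cite[\S5.2]{BG}.

Throughout, $H$ is sufficiently large. Implied constants may depend on $Y$, $f$, $r$ and the fixed small parameters in force. The letters $c$ and $C$ denote positive constants, not always the same, that depend only on $Y$, $f$ and $r$.

\section{Dense sets of points on symmetric varieties}\label{s2}

\subsection{Preliminaries}
Fix $x_0\in Y(\ZZ)\cap\cO$, take $L$ to be its stabiliser, and put
$$
\cS(H)=\{x\in\Gamma x_0:|x|\le H\}.
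$$
Then $\#\cS(H)\ll H^{a+\ve}$. Let $\|g\|$ be the larger of the operator norms of $\iota(g)^{\pm1}$. Put $\Omega_\Xi=\{g\in G(\RR):\|g\|\le\Xi\}$ and $\Omega=\Omega_2$, and let $m_G$ be a Haar measure. Then $\Omega_\Xi$ is covered by $O(\Xi^C)$ right translates of $\Omega$. Since $\Gamma$ is discrete, we also have
\begin{equation}\label{pack}
\#(\Gamma g\cap A)\ll m_G(\Omega A),
\end{equation}
uniformly in $g$ and in compact sets $A\subset G(\RR)$. Fix a smooth function $\Phi\ge0$ supported in $\Omega$, with integral $1$.

We need three known facts. Let $\mu$ and $\mu_L$ be the invariant probability measures on $G(\RR)/\Gamma$ and $L(\RR)\Gamma/\Gamma$. First, by \cite[\S5]{KM},
\begin{equation}\label{cusp}
\mu(\Omega_\Xi\Gamma/\Gamma)=1-O(\Xi^{-c}).
\end{equation}
Secondly, by \cite[Prop.~2.3]{BG}, there is a $j$ such that
\begin{equation}\label{equi}
\int\phi(gz)\,d\mu_L(z)=\int\phi\,d\mu+O(|gx_0|^{-c}\|\phi\|_{C^j})
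\end{equation}
for smooth compactly supported $\phi$. Thirdly, let $\Gamma_q$ be the kernel of reduction modulo $q$. By \cite{BS,Cl} and \cite[\S3.4]{KM}, the matrix coefficients of smooth functions of mean zero in $L^2(G(\RR)/\Gamma_q)$ are $O(\|g\|^{-c})$ times a product of Sobolev norms, uniformly in $q$.

By a polynomial on $G$ we mean a polynomial in the entries of $\iota(g)$. It is \emph{non-zero} if it does not vanish identically on $G$.

\begin{lemma}\label{escape}
Let $A\subset G(\RR)$ be compact, and let $F$ be a non-zero complex polynomial on $G$ of degree at most $E$. Then
$$
\#\{\gamma\in\Gamma\cap A:F(\gamma)=0\}\ll_E m_G(\Omega A\Omega)^{1-c}.
$$
\end{lemma}

\begin{proof}
Put $M=m_G(\Omega A\Omega)$. Let $q$ be a large prime, so that $[\Gamma:\Gamma_q]\gg q^{\dim G}$ by strong approximation. For $\gamma_1\in\Gamma$, the function
$$
\psi(g)=\sum_{\gamma\in\gamma_1\Gamma_q}\int\Phi(gh\gamma^{-1})\Phi(h)\,dm_G(h)
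$$
is a matrix coefficient of two functions on $G(\RR)/\Gamma_q$ with integral $1$ and bounded Sobolev norms. Hence $\psi(g)\ll q^{-\dim G}+\|g\|^{-c}$. Since $m_G(\Omega_\Xi)\ll\Xi^C$, it follows that
$$
\#(\gamma_1\Gamma_q\cap A)\le\int_{\Omega A\Omega}\psi\,dm_G\ll Mq^{-\dim G}+M^{1-c}.
$$
On expanding the coefficients of $F$ in a basis over $\QQ$, we may assume that $F$ is a primitive element of the integral coordinate ring of $\iota(G)$. Its zeros then lie in $O_E(q^{\dim G-1})$ cosets of $\Gamma_q$. Now take $q$ of the order of a small power of $M$.
\end{proof}

\subsection{Factorising integral points}

\begin{lemma}\label{factor}
There are compact sets $A_R\subset\Omega_{CR^C}$, for $R\ge1$, with
\begin{equation}\label{AR}
m_G(\Omega A_R\Omega_\Xi)\ll R^{a+\ve}\Xi^C
\end{equation}
and with the following property. If $H=RT$ and $16\le\Xi\le T$, then all but $O(H^{a+\ve}\Xi^{-c})$ points of $\cS(H)$ can be written as $\gamma y$, with $\gamma\in\Gamma\cap A_R\Omega_\Xi$ and $y\in\cS(C\Xi T)$.
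\end{lemma}

\begin{proof}
We use the decomposition $G(\RR)=K\exp(\fa)L(\RR)$, with $K$ compact, and the associated integration formula \cite[Chs.~7 and 8]{Sch}. In the coordinates $k\exp(X)x_0$, the measure $m_Y$ has density proportional to
$$
\prod_{\alpha>0}|\sinh\alpha(X)|^{p_\alpha}(\cosh\alpha(X))^{q_\alpha},
$$
where $\alpha$ runs over the positive roots of $\fa$ and $p_\alpha+q_\alpha$ is the multiplicity of $\alpha$. Put $\tau(X)=\sum_{\alpha>0}(p_\alpha+q_\alpha)|\alpha(X)|$. Let $\lambda(X)$ be the largest value at $X$ of a weight of $\fa$ occurring in $x_0$, so that $|k\exp(X)x_0|\asymp e^{\lambda(X)}$. Since $Y$ is closed, $\lambda(X)\asymp|X|$.

The density has integral $\gg e^{\tau(X)}$ over the unit ball about $X$. By \eqref{vol} and homogeneity, it follows that $\tau\le a\lambda$. Put
$$
A_R=K\exp\{X\in\fa:\lambda(X)\le\log R\}.
$$
The formula for Haar measure in Cartan coordinates gives $m_G(\Omega K\exp(X)\Omega)\ll e^{\tau(X)}$, and \eqref{AR} follows.

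Let $x=k\exp(X)x_0\in\cS(H)$. Splitting $X$ into two non-negative multiples of itself, we find $g_x\in A_R$ with $|g_x^{-1}x|\le CT$. If $g_x\in\gamma\Omega_\Xi$ for some $\gamma\in\Gamma$, then $x=\gamma y$ is a factorisation of the required kind.

For the remaining $x$, every $g\in g_x\Omega$ lies outside $\Gamma\Omega_{\Xi/2}$ and has $|g^{-1}x|\le2CT$. Let $\phi$ be the convolution of $\Phi$ with the indicator function of $\Omega_{\Xi/4}\Gamma/\Gamma$. Then $0\le\phi\le1$, the support of $\phi$ lies in $\Omega_{\Xi/2}\Gamma/\Gamma$, and $\|\phi\|_{C^j}\ll1$. Define
$$
\Psi(g)=(1-\phi(g\Gamma))\,\#\{x\in\Gamma x_0:|gx|\le2CT\},
$$
a function on $G(\RR)/\Gamma$. By \eqref{pack}, the number of remaining $x$ is
$$
\ll\int_{A_R\Omega}\Psi(g^{-1})\,dm_G(g)\ll m_G(\Omega A_R\Omega)\int\Psi\,d\mu .
$$
Unfolding, and then using \eqref{cusp}, \eqref{equi} and \eqref{vol}, we obtain
\begin{align*}
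\int\Psi\,d\mu&\ll\int_{|gx_0|\le2CT}\int(1-\phi(gz))\,d\mu_L(z)\,dm_Y(gx_0)\\
&\ll\int_{|y|\le2CT}(\Xi^{-c}+|y|^{-c})\,dm_Y(y)\ll T^{a+\ve}\Xi^{-c}.
\end{align*}
Together with \eqref{AR}, this proves the lemma.
\end{proof}

\subsection{Consequences}

\begin{lemma}\label{dense}
For each $\eta\in(0,1)$ there is a $\delta>0$ such that the following hold for any $\cB\subset\cS(H)$ with $\#\cB\ge H^{a-\delta}$.
\begin{itemize}
\item[(a)] If $H^\eta\le T\le H$, there is a $\gamma_0\in\Gamma$ with $\|\gamma_0\|\le H^C$ and
$$
\#\{x\in\cB:|\gamma_0^{-1}x|\le T\}\ge T^aH^{-\eta}.
$$
\item[(b)] There is a set $\cB'\subset\cS(H)$ with $\#\cB'\ge H^{a-\eta}$, and for each $y\in\cB'$ a non-empty set $\cG_y\subset\Gamma\cap\Omega_{H^\eta}$ with $\cG_yy\subset\cB$. Any non-zero polynomial on $G$ of degree at most $E$ vanishes on a proportion $O_E(H^{-\delta})$ of $\cG_y$.
\end{itemize}
\end{lemma}

\begin{proof}
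Choose $\rho$ small in terms of $\eta$, then $\xi$ small in terms of $\rho$, then $\delta$ small in terms of $\xi$. With $\Xi=H^\xi$, Lemma \ref{factor} factorises at least half of $\cB$.

For (a), apply that lemma with $T/(C\Xi)$ in place of $T$. By \eqref{pack} and \eqref{AR} there are at most $(H/T)^aH^{C\xi}$ possible $\gamma$, and we take the most frequent one.

For (b), take $R=H^\rho$ and $T=H/R$. We obtain at least $\frac12H^{a-\delta}$ pairs $(\gamma,y)$ with $\gamma y\in\cB$. For a suitable constant $C_1$, they involve at most $R^aH^{C_1\xi}$ values of $\gamma$ and at most $T^aH^{C_1\xi}$ values of $y$. Let $\cG_y$ be the set of $\gamma$ paired with $y$, and let $\cB'$ consist of the $y$ with $\#\cG_y\ge R^aH^{-(C_1+2)\xi}$. The other $y$ account for at most $H^{a-2\xi}$ pairs. Hence $\#\cB'\ge T^aH^{-(C_1+2)\xi}\ge H^{a-\eta}$. By Lemma \ref{escape}, a non-zero polynomial has $O_E(R^{a(1-c)}H^{C\xi})$ zeros in $\cG_y$, which gives the last assertion.
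\end{proof}

For the quadric \eqref{quad} we take $G=\mathrm{Spin}(Q)$. Conditions (i)--(iv) then hold, except that $G$ may fail to be $\QQ$-simple in signature $(2,2)$. The estimate \eqref{equi} and the counting results of \cite{BG} remain valid in that case \cite[Remarks 1.3 and 2.4]{BG}. Hence so do Lemmas \ref{factor} and \ref{dense}(a), which are all that we use for quadrics with $n\ge4$.

\section{Small moduli and the proof of the theorems}

Put $\kappa=r/d$, and let $\cB(P)$ be the set of $x\in\cS(H)$ such that $f(x)\ne0$ and $p^r\mid f(x)$ for some prime $p\in(P,2P]$. This set is empty unless $P^\kappa\ll H$. The following estimate is proved in \S\S\ref{s4}--\ref{s5}.

\begin{prop}\label{large}
Assume the hypotheses of Theorem \ref{t2}, \ref{t3} or \ref{t4}. For each $\theta_0>0$ there is a $\delta>0$ such that $\#\cB(P)\ll H^{a-\delta}$ for all $P\ge H^{\theta_0}$.
\end{prop}

Let us deduce the theorems. For square-free $k$, put $\nu(k)=\prod_{p\mid k}\nu_p$, and let $M_k(H)$ count the $x\in Y(\ZZ)\cap\cO$ with $|x|\le H$ and $k^r\mid f(x)\ne0$. By \cite[Cor.~2.5]{BG}, each residue class modulo $\ell$ contains its expected share of the $N(H)$ points, with an error $O(\ell^CH^{a-c})$. By \cite[Lemma 3.2 and \S3.3]{BG}, a fixed proper subvariety of $Y$ contains $O(H^{a-c})$ of them. Hence there are $C_0,c_0>0$ with
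\begin{equation}\label{Mk}
M_k(H)=\nu(k)N(H)+O(k^{C_0}H^{a-c_0}).
\end{equation}

In the absence of Hypothesis-$\varrho$, we obtain the convergence of the product from Proposition \ref{large} itself. Take $H=P^A$ with $A=(C_0+2)/c_0$. Each non-zero value $f(x)$ has $O(1)$ prime factors exceeding $P$. Applying the proposition to each $\Gamma$-orbit in $Y(\ZZ)\cap\cO$, we find that
$$
N(H)\sum_{P<p\le2P}\nu_p\ll H^{a-\delta}+P^{C_0+1}H^{a-c_0}.
$$
Thus $\sum_p\nu_pp^\beta$ converges for some $\beta>0$. Consequently so does $\sum_k\nu(k)k^\beta$, where $k$ runs over the square-free integers.

Now let $J=H^{\theta_0}$ with $\theta_0=c_0/(4C_0+4)$. The sum of the M\"obius function over the $k$ with $k^r\mid f(x)$ detects whether $f(x)\ne0$ is $r$-free. Restricting to $k\le J$ changes this sum by $O(H^\ve)$, and changes it only if some square-free $k>J$ occurs. Such a $k$ has either a prime factor exceeding $J$ or a divisor in $(J,J^2]$. The first possibility affects $O(H^{a-\delta+\ve})$ points, by Proposition \ref{large}. The second affects $O(H^{a+\ve}J^{-\beta}+H^{a-c_0/2})$ points, by \eqref{Mk}. Applying \eqref{Mk} to the terms $k\le J$ and completing the sum gives \eqref{main}.

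The product is positive if every $\nu_p<1$. Since $p^r\nmid f$ is an open condition, this holds under the condition stated in Theorem \ref{t2}, and in particular if $f$ is $r$-free at some point of $Y(\ZZ)\cap\cO$. There are then too many $r$-free points to lie on a proper subvariety. This proves all four theorems.

\section{Large moduli on symmetric varieties}\label{s4}

In this section (i)--(iv) hold, $\theta_0$ is fixed, and $H^{\theta_0}\le P\ll H^{1/\kappa}$. We call a set of rational points \emph{sparse} in a $\QQ$-irreducible variety $V$ if it lies in a closed subset of $V$, defined over $\QQ$, of smaller dimension and of degree $O(1)$. A union of $O(1)$ sparse sets is sparse. A subset of $\Gamma$ is called sparse if its image is sparse in $\iota(G)$. Such a set makes up a proportion $O(H^{-\delta})$ of each $\cG_y$ in Lemma \ref{dense}(b).

\subsection{Common divisors}
Write $L_x$ for the stabiliser of $x$. Two non-zero polynomials on $G$ are \emph{coprime} if their zero sets have no common component.

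\begin{lemma}\label{coprime}
Let $x,x'\in\Gamma x_0$. If $L_x\ne L_{x'}$, then $g\mapsto f(gx)$ and $g\mapsto f(gx')$ are coprime. For a given $x$ there are $O(1)$ points $x'$ with $L_x=L_{x'}$.
\end{lemma}

\begin{proof}
Let $\fg=\fl\oplus\fq$ be the eigenspace decomposition of the involution, over $\QQ$. We claim that the semisimple $\fl$-module $\fq$ is irreducible.

Let $\fq_1\ne0$ be a submodule, with orthogonal complement $\fq_1^\perp\subset\fq$ for the Killing form. Then $[\fq_1,\fq_1^\perp]$ lies in $\fl$ and is orthogonal to $\fl$, so it is zero. If $\fq_1$ is non-degenerate, it follows that $\fq_1+[\fq_1,\fq_1]$ is an ideal, whence $\fq_1=\fq$. So if $\fq$ is reducible, each irreducible submodule is totally isotropic, and therefore abelian. Take two of them, $\fq_+$ and $\fq_-$, that are not orthogonal. Their sum is non-degenerate, so $\fg=\fq_-\oplus\fl\oplus\fq_+$ is a $\ZZ$-grading. The grading derivation is inner, given by an element of $\fl$ with non-zero trace on $\fq_+$. Thus the determinant on $\fq_+$ is a non-trivial $\QQ$-character of $L$, contrary to (ii). This proves the claim, and so $\fl$ is a maximal subalgebra of $\fg$.

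A common $\QQ$-component of the two zero sets is stable under right multiplication by the connected groups $L_x$ and $L_{x'}$. Its stabiliser is a proper $\QQ$-subgroup, so $L_x=L_{x'}$ by maximality. Maximality also shows that $L$ has finite index in its normaliser, which gives the second assertion.
\end{proof}

The proof of the next lemma finds an auxiliary polynomial vanishing on a subvariety of codimension two. This is a familiar way to bound greatest common divisors; see \cite{Ba} and the work of Garc\'{\i}a-Fritz and Past\'en discussed there. Here we need uniformity when that subvariety has much larger height than the points.

\begin{lemma}\label{gcd}
Let $f_1,f_2$ be fixed integer polynomials, neither vanishing identically on $Y$, and let $\eta$ be small in terms of these and of $\theta_0$. Let $x_1,x_2\in\cS(H)$ and put $F_i(g)=f_i(gx_i)$. Then the following subsets of $\Gamma\cap\Omega_{H^\eta}$ are sparse:
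\begin{itemize}
\item[(a)] the set on which $p\mid F_1(\gamma)$, for any given prime $p>H^{\theta_0}$;
\item[(b)] the set on which $F_1(\gamma)$ and $F_2(\gamma)$ have a common prime factor exceeding $H^{\theta_0}$, provided that $F_1$ and $F_2$ are coprime.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cR_E$ be the lattice of functions on $\iota(G)$ given by integer polynomials of degree at most $E$. Fix a basis of it, and use the Euclidean norm in that basis. Its rank $\ell(E)$ is a polynomial in $E$ for large $E$. We have $F_i\in\cR_e$, where $e=\max\deg f_i$. The content of $F_i$ divides every value of $f_i$ on the Zariski dense set $\Gamma x_0$, so it is $O(1)$.

For (a), evaluate the basis of $\cR_e$ at any $\ell(e)$ elements of the set. The determinant is divisible by $p$, since $F_1$ gives a non-zero vector in the kernel modulo $p$. It is also $O(H^{\eta e\ell(e)})$, so it vanishes. Hence a non-zero element of $\cR_e$ vanishes on the set.

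For (b), let $B\ll H^e$ be the larger of the norms of $F_1,F_2$, and consider the map
$$
\cR_E^2\to\cR_{E+e},\qquad(U_1,U_2)\mapsto U_1F_1+U_2F_2.
$$
Its rank $s$ satisfies $\ell(E)\le s\le\ell(E+e)$. The product of the covolumes of its kernel and its image is the product of its non-zero singular values, which is $O_E(B^s)$.

Since $\iota(G)$ is smooth and $F_1,F_2$ are coprime, a non-zero vector in the kernel has the form $(UF_2,-UF_1)$ with $U\in\QQ[\iota(G)]$. By Hermann's bound for ideal membership \cite{He}, $U$ has degree $O_E(1)$. The bilinear map $(U,(F_1,F_2))\mapsto(UF_2,-UF_1)$ defines a morphism on a product of projective spaces, because $\overline\QQ[\iota(G)]$ is a domain. By the functoriality of heights, and the bound on the contents, our vector has norm $\gg_EB$.

It follows that the kernel has covolume $\gg_EB^{2\ell(E)-s}$. By Minkowski's theorem the image contains some $F\ne0$ of norm
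$$
\ll_EB^{2-2\ell(E)/s}\le B^{2-2\ell(E)/\ell(E+e)}.
$$
Fix $E$ so large that this is $O(H^{\theta_0/2})$, and let $\eta(E+e)<\theta_0/2$. For $\gamma$ in the set, $F(\gamma)$ is an integer of size $o(H^{\theta_0})$ that is divisible by a prime exceeding $H^{\theta_0}$. Hence $F(\gamma)=0$.
\end{proof}

\subsection{The main inequality}

\begin{prop}\label{ineq}
Fix $0<\kappa'<\kappa$, an integer $u\ge1$ and a small $\ve>0$. There is a $\delta>0$ with the following property. If $\#\cB(P)\ge H^{a-\delta}$ and $H^\ve\le T\le\min(H,P^{u\kappa'/D})$, then
$$
T^a\le H^\ve P^{u+D-1}.
$$
\end{prop}

This gives Proposition \ref{large} in the setting of Theorem \ref{t2}. Indeed, choose $\kappa'>(2D-1)/a$, $u=D$ and $T=P^{\kappa'}$. The conclusion reads $P^{a\kappa'-2D+1}\le H^\ve$, which is false for small $\ve$. So $\#\cB(P)<H^{a-\delta}$.

To prove Proposition \ref{ineq}, apply Lemma \ref{dense}(b) to $\cB(P)$, with $\eta$ very small. Then apply Lemma \ref{dense}(a) to the resulting set $\cB'$, with $\ve/2$ in place of $\eta$. We obtain $\gamma_0\in\Gamma$ such that
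\begin{equation}\label{Plow}
\cP=\{x\in\cB':|\gamma_0^{-1}x|\le T\}\quad\text{satisfies}\quad\#\cP\ge T^aH^{-\ve/2}.
\end{equation}
Fix $y\in\cP$ for the moment. For each $\gamma\in\cG_y$ choose a prime $p(\gamma)\in(P,2P]$ with $p(\gamma)^r\mid f(\gamma y)$. For a tuple $\bg=(\gamma_i)$ of elements of $\cG_y$, put
\begin{equation}\label{Sg}
S(\bg)=\{x\in\cP:p(\gamma_i)^r\mid f(\gamma_ix)\text{ for all }i\}.
\end{equation}
This set contains $y$.

Let $V\subset Y$ be a $\QQ$-irreducible subvariety of dimension $k\ge1$ and degree $e=O(1)$. Let $h(j)$ be the dimension of the space of functions on $V$ given by polynomials of degree at most $j$. The bounds of Chardin \cite{Ch} and Sombra \cite{So} give $h(j)=ej^k/k!+O(j^{k-1})$, uniformly in $V$. Given $N$, put $s=h(N)$. We call a sequence $\phi_1,\dots,\phi_s$ a \emph{graded basis} if its first $h(j)$ members form a basis in degree at most $j$, for every $j\le N$. The sum of the degrees of a graded basis is
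\begin{equation}\label{sigma}
\sigma=Nh(N)-\sum_{j<N}h(j)=\frac{keN^{k+1}}{(k+1)!}+O(N^k).
\end{equation}
For an $s$-tuple $\cU$ of points of $V$, let $\det\cU$ be the determinant of the values of the $\phi_i$ on $\cU$. If $N=O(1)$, any set of rational points on which all these determinants vanish is sparse in $V$.

\begin{lemma}\label{aux}
For each such $V$ there is a sparse set $\cE(V)\subset\cG_y$ with the following property. If $\bg$ has at least $u$ entries, none in $\cE(V)$, and the primes $p(\gamma_i)$ are distinct, then $S(\bg)\cap V$ is sparse in $V$.
\end{lemma}

\begin{proof}
Put
$$
\omega=\sum_{1\le j\le N/d}h(N-jd)=\frac{eN^{k+1}}{d\,(k+1)!}+O(N^k).
$$
Since $k\le D$ and $\kappa'<r/d$, we may fix $N=O(1)$ with $\kappa'\sigma/D\le r\omega-1$. Take a graded basis of monomials in the coordinates of $\gamma_0^{-1}x$. For any $s$-tuple $\cU$ from $\cP\cap V$, we then have
\begin{equation}\label{upper}
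|\det\cU|\le s!\,T^\sigma<P^{ur\omega}.
\end{equation}

Choose an $s$-tuple $\cU_1$ from $\cP\cap V$ with non-zero determinant. Discard the $O(1)$ points that share a stabiliser with a point of $\cU_1$, and choose a second such tuple $\cU_2$ from what is left. If either choice is impossible, then $\cP\cap V$ is itself sparse in $V$ and we are done.

Let $\cE(V)$ be the set of $\gamma\in\cG_y$ such that $p(\gamma)$ either divides $\det\cU_1\det\cU_2$, or divides both $f(\gamma x_1)$ and $f(\gamma x_2)$ for some $x_1\in\cU_1$ and $x_2\in\cU_2$. The two determinants have $O(1)$ prime factors exceeding $P$, and $p(\gamma)\mid f(\gamma y)$. So the first condition defines a sparse set, by Lemma \ref{gcd}(a). The second does too, by Lemmas \ref{coprime} and \ref{gcd}(b).

Let $\gamma$ be an entry of $\bg$ and let $p=p(\gamma)$. Then $f\circ\gamma$ is coprime to $p$ at every point of one of the two tuples, say $\cU_1$. Let $\mathcal M$ be the $\ZZ_{(p)}$-span of the $\phi_i$. Evaluation on $\cU_1$ identifies $\mathcal M$ with $\ZZ_{(p)}^s$, so $\mathcal M$ contains every integer polynomial of degree at most $N$. The same identification shows that, for each $j$, the functions
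$$
(f\circ\gamma)^j\phi_i\qquad(1\le i\le h(N-jd))
$$
are linearly independent in $\mathcal M/p\mathcal M$. They therefore span a direct summand of $\mathcal M$.

Now let $\cU$ be any $s$-tuple from $S(\bg)\cap V$. Evaluation on $\cU$ sends this summand into $p^{rj}\ZZ_{(p)}^s$. Hence at least $h(N-jd)$ elementary divisors of the evaluation matrix are divisible by $p^{rj}$. Summing over $j$ gives $p^{r\omega}\mid\det\cU$. This holds for $u$ distinct primes exceeding $P$, so $\det\cU=0$ by \eqref{upper}.
\end{proof}

One cannot simply iterate this lemma, because the subvarieties it produces depend on $\bg$, and the entries of $\bg$ might be exceptional for them. The remedy is to add one entry at each step. A component that survives the addition is already determined when any one entry is omitted.

\begin{proof}[Proof of Proposition \ref{ineq}]
Let $Z_\Delta(\bg)\subset Y$ be the common zero set of all rational polynomials of degree at most $\Delta$ that vanish on $S(\bg)$. By B\'ezout's theorem it has $O_\Delta(1)$ components, each of degree $O_\Delta(1)$. We say \emph{almost all} for all but a proportion $o(1)$. We claim that for $0\le j\le D$ there is a $\Delta_j=O(1)$ such that
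\begin{equation}\label{claim}
\dim Z_{\Delta_j}(\bg)\le D-j\quad\text{for almost all }\bg\in\cG_y^{u-1+j}.
\end{equation}

This is trivial for $j=0$. Assume it for some $j<D$, and write $k=D-j$ and $Z=Z_{\Delta_j}$. For $\bg\in\cG_y^{u+j}$, let $\bg^{(i)}$ be the tuple with $\gamma_i$ omitted. For almost all $\bg$, the following hold for every $i$:
\begin{itemize}
\item[(1)] $\dim Z(\bg^{(i)})\le k$;
\item[(2)] $p(\gamma_i)$ differs from the primes attached to the other entries;
\item[(3)] $\gamma_i\notin\cE(V)$ for each $k$-dimensional $\QQ$-component $V$ of $Z(\bg^{(i)})$.
\end{itemize}
Indeed, (1) is the inductive hypothesis. Once $\bg^{(i)}$ is fixed, (2) and (3) exclude only a sparse set of $\gamma_i$, by Lemmas \ref{gcd}(a) and \ref{aux}.

Take such a $\bg$. We have $Z(\bg)\subset Z(\bg^{(i)})$ for all $i$, so $\dim Z(\bg)\le k$. By (1), any $k$-dimensional $\QQ$-component $V$ of $Z(\bg)$ is a component of \emph{every} $Z(\bg^{(i)})$. By (3), no entry of $\bg$ lies in $\cE(V)$, and so $S(\bg)\cap V$ is sparse in $V$ by Lemma \ref{aux}. Thus $S(\bg)$ lies in a closed set of dimension less than $k$ and degree $O(1)$. Such a set is cut out by polynomials of degree $O(1)$, which proves \eqref{claim} for $j+1$.

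Taking $j=D$, we see that every $y\in\cP$ lies in a set $S(\bg)$ with $O(1)$ elements, where $\bg$ has $u+D-1$ entries. This set is determined by the pairs $(\gamma_i,p(\gamma_i))$, and there are $O(H^{C\eta}P)$ possibilities for each pair. Hence
$$
\#\cP\ll(H^{C\eta}P)^{u+D-1}.
$$
Comparing this with \eqref{Plow} completes the proof.
\end{proof}

\subsection{Non-degenerate polynomials}
For Theorem \ref{t3} we need a second inequality, which is strongest when $P$ is large.

\begin{prop}\label{ineq2}
Let $f$ be non-degenerate and let $\ve>0$. There is a $\delta>0$ such that $\#\cB(P)\ge H^{a-\delta}$ implies $H^a\le H^\ve P^D(H/P^\kappa)^D$.
\end{prop}

\begin{proof}
Apply Lemma \ref{dense}(b) with $\eta$ small, and use the notation \eqref{Sg} with $\cP=\cB'$. Let $y\in\cB'$. For each $z\in\partial Y$ the polynomial $g\mapsto f_d(gz)$ is non-zero. So we may choose $\gamma_1,\dots,\gamma_D\in\cG_y$ in turn, with $f_d\circ\gamma_i$ vanishing on no component of the common zero set in $\partial Y$ of its predecessors. As $\dim\partial Y=D-1$, the $D$ forms have no common zero on $\partial Y$.

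Together with the leading forms of the ideal of $Y$, they therefore generate all forms of degree exceeding some constant $C$. Put $z_i=p(\gamma_i)^{-r}f\circ\gamma_i$. By induction on $j$, every polynomial of degree at most $j$ agrees on $Y$ with a rational combination of products
$$
w\,z_1^{\alpha_1}\cdots z_D^{\alpha_D},\qquad\deg w\le C,\quad\deg w+d\sum\alpha_i\le j,
$$
where $w$ is a monomial. On $S(\bg)$ the $z_i$ are integers of size at most $W^d$, where $1\le W\ll H^{1+\eta}/P^\kappa$. Choose a prime $q\asymp WH^\eta$ different from the $p(\gamma_i)$.

Let $V\subset Y$ be as in \eqref{sigma}, and choose a graded basis for $V$ among these products. Let $\cU$ be an $s$-tuple of points of $S(\bg)\cap V$, all congruent to some $x_1$ modulo $q$. Then $\det\cU$ is an integer of size at most $s!\,H^{Cs}W^\sigma$. On the other hand, each basis element is a $\ZZ_{(q)}$-combination of monomials in the coordinates of $x-x_1$. Expand $\det\cU$ by multilinearity. A non-zero term involves $s$ monomials that are linearly independent on $V$, so their degrees sum to at least $\sigma$. Hence $q^\sigma\mid\det\cU$. Since $\sigma/s\ge N/2-O(1)$, the determinant vanishes if $N$ is large in terms of $\eta$ and the degree of $V$.

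Thus the points of $S(\bg)\cap V$ in one class modulo $q$ are sparse in $V$. Starting from $V=Y$ and descending on the dimension, we see that each class contains $O(1)$ points of $S(\bg)$. So $\#S(\bg)\ll q^D$, and $H^{a-\eta}\le\#\cB'\ll(H^{C\eta}Pq)^D$. The result follows.
\end{proof}

In the setting of Theorem \ref{t3}, choose $\kappa'$ with $(D+\sqrt{D(D-a)})/a<\kappa'<\kappa$. Then $\kappa'>1$ and $a\kappa'^2-2D\kappa'+D>0$. Let $P=H^\theta$, and suppose that $\#\cB(P)\ge H^{a-\delta}$. We apply Proposition \ref{ineq} with $T=H$ and $u=\lceil D/(\kappa'\theta)\rceil=O(1)$, and also Proposition \ref{ineq2}. These give
$$
a\le\ve+\frac D{\kappa'}+D\theta\qquad\text{and}\qquad a\le\ve+D-D(\kappa'-1)\theta.
$$
Eliminating $\theta$, we get $a\kappa'^2-2D\kappa'+D\le\ve\kappa'^2$, which is false for small $\ve$. This proves Proposition \ref{large} in this case.

\section{Large moduli on quadrics}\label{s5}

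Now $Y$ is the quadric \eqref{quad}, $\kappa>(n-1)/(n-2)$ and $H^{\theta_0}\le P\ll H^{1/\kappa}$. Note that $Y$ contains no affine subspace of dimension $n-2$ if $n\ge4$, and no line defined over $\QQ$ if $n=3$.

We use the following bounds for the number of integral points of size at most $B$ on an affine variety. Each is uniform for varieties of bounded degree.
\begin{itemize}
\item An irreducible variety of dimension $k$ and degree $e$ has $O(B^{k-1+1/e+\ve})$ points (Pila \cite{Pi}). If it is not defined over $\QQ$, it trivially has $O(B^{k-1})$.
\item An absolutely irreducible non-linear form in four variables has $O(B^{2+\ve})$ zeros \cite[Thm.~9]{HB}.
\item A $\QQ$-irreducible quadratic polynomial in $k$ variables, whose quadratic part has rank at least $2$, has $O(B^{k-2+\ve})$ zeros \cite[Thm.~1.11]{BG}.
\end{itemize}
We also use reduced bases of lattices \cite[Lemma 5]{Da}. In such a basis the $i$th coordinate of a vector of length $B$ is $O(B/\lambda_i)$, where $\lambda_i$ is the $i$th successive minimum.

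\subsection{First reductions}

\begin{lemma}\label{codim}
Let $W\subset Y$ be a fixed closed subset of codimension at least $2$, defined over $\QQ$. For some $\delta>0$, there are $O(H^{n-2-\delta})$ points of $\cS(H)$ that reduce into $W$ modulo some prime $p\in(P,2P]$.
\end{lemma}

\begin{proof}
Let $n\ge4$. By \cite[Prop.~5.1]{BG}, a class modulo $p$ contains
$$
\ll(H/p)^{n-3+\ve}(1+Hp^{-n/(n-1)})
$$
points of $\cS(H)$. There are $O(P^{n-2})$ relevant pairs of a prime and a class, giving a total of $O(H^{n-3+\ve}P+H^{n-2+\ve}P^{-1/(n-1)})$.

Let $n=3$, and choose $f_1,f_2$ whose common zero set in $Y$ is finite and contains $W$. If there were at least $H^{1-\delta}$ points, Lemma \ref{dense}(b) would produce a set $\cG_y$. By Lemma \ref{gcd}(b), with $x_1=x_2=y$, the whole of $\cG_y$ would be sparse, which is impossible.
\end{proof}

The Picard group over $\QQ$ of the projective closure of $Y$ is generated by the hyperplane class, so $\QQ[Y]$ is factorial. As $Q$ is irreducible, the least degree of a polynomial representing an element of $\QQ[Y]$ is additive in products. Hence every irreducible factor of $f$ in $\QQ[Y]$ has multiplicity at most $d$.

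By Lemma \ref{codim}, we may suppose that $p$ divides the value at $x$ of just one irreducible factor $g$, which we take to have integer coefficients. We may also suppose that $x$ reduces to a point of $Z=Y\cap\{g=0\}$ at which $\nabla Q$ and $\nabla g$ are independent. Let $Z^\circ$ be the locus of such points. Since $r>d$, and $r>2d$ when $n=3$, we have
$$
p^t\mid g(x),\qquad\text{where }t=\begin{cases}2&\text{if }n\ge4,\\3&\text{if }n=3.\end{cases}
$$

One checks that $(n-1)/(n-2)<(2t)^{1/D}$. Fix $\zeta>0$ with
$$
\frac{n-1}{n-2}+\zeta<\min\bigl(\kappa,(2t)^{1/D}\bigr),\qquad\text{and put}\qquad T=P^{(n-1)/(n-2)+\zeta}\le H.
$$
Let $\gamma_0\in\Gamma$ with $\|\gamma_0\|\le H^C$, and write $|x|_0=|\gamma_0^{-1}x|$. For $p\in(P,2P]$ and $\xi\in Z^\circ(\mathbb F_p)$, put
$$
S_{p,\xi}=\{x\in\cS(H):|x|_0\le T,\ x\equiv\xi\ (\mathrm{mod}\ p),\ p^t\mid g(x)\}.
$$
There are $O(P^{n-1})$ pairs $(p,\xi)$. By Lemma \ref{dense}(a), Proposition \ref{large} will follow if we show, uniformly in $\gamma_0$, that
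\begin{equation}\label{goal}
\sum_{p,\xi}\#S_{p,\xi}\ll H^\ve T^{n-2}P^{-2\zeta/5}.
\end{equation}

\begin{lemma}\label{hyp}
Each $S_{p,\xi}$ is sparse in $Y$. If $n=3$, then $p^6$ divides the determinant of any three differences of its points.
\end{lemma}

\begin{proof}
We follow \cite{HB}. On the residue disc of $\xi$ in $Y(\ZZ_p)$, the coordinates are power series over $\ZZ_p$ in $g$ and $n-2$ further local parameters. On $S_{p,\xi}$ the former is divisible by $p^t$ and the latter by $p$. Give them the weights $t,1,\dots,1$. A determinant formed from the values of $s$ integer polynomials at $s$ points of $S_{p,\xi}$ is then divisible by $p^\omega$, where $\omega$ is the sum of the $s$ smallest weights of monomials in the parameters.

Take a graded basis for $Y$ of monomials in $\gamma_0^{-1}x$. As $N\to\infty$ we have $s\sim2N^D/D!$ and $\sigma\sim sND/(D+1)$. The number of monomials of weight at most $w$ is asymptotic to $w^D/(t\,D!)$, so $\omega\sim(2t)^{1/D}\sigma$. For a large fixed $N$ we therefore have $s!\,T^\sigma<p^\omega$, and all the determinants vanish.

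For the second assertion, take the polynomials $1,X_1,X_2,X_3$, for which $\omega=0+1+2+3$.
\end{proof}

\subsection{The case $n\ge4$}
Suppose first that a non-zero integral linear form $\ell$ is constant on a geometric component of $Z$. If $\psi$ is the minimal polynomial of the constant, then $g$ divides $\psi(\ell)$ in $\QQ[Y]$, so $p^2\mid\psi(\ell(x))$. Summing over $p$, this leaves $O(H/P+P)$ values for $\ell(x)$. Each is taken $O(H^{n-3+\ve})$ times, by the bound for quadratic polynomials. This suffices directly for Proposition \ref{large}. We therefore assume that there is no such $\ell$.

Let $\Lambda_{p,\xi}$ be the lattice of $v\in\ZZ^n$ that reduce into the tangent space $T_\xi Z$. It has index $p^2$, so its first minimum for $|\cdot|_0$ is $O(P^{1/2})$. By Taylor's formula modulo $p^2$, any two points of $S_{p,\xi}$ differ by an element of $p\Lambda_{p,\xi}$.

\begin{lemma}\label{short}
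Let $1\le\lambda\ll P^{1/2}$. There are $O(H^\ve(\lambda P)^{n-2})$ pairs $(p,\xi)$ for which $\Lambda_{p,\xi}$ contains a vector $v$ with $0<|v|_0\le\lambda$.
\end{lemma}

\begin{proof}
Let $Z_v=\{x\in Z^\circ:v\in T_xZ\}$, and let $\Sigma$ be the closure of the set of $v$ with $\dim Z_v\ge n-3$. The tangent bundle of $Z^\circ$ has dimension $2n-4$, so $\Sigma$ is a cone of dimension at most $n-1$.

We claim that $\Sigma$ contains $O(\lambda^{n-2+\ve})$ integral vectors with $|v|_0\le\lambda$. It is enough to consider a geometric component $\Sigma'$ of dimension $n-1$ that is defined over $\QQ$. By a dimension count, $\Sigma'$ contains all the tangent spaces of some geometric component $Z'$ of $Z^\circ$. So $\Sigma'$ is not a hyperplane, as its equation would be constant on $Z'$. For $n=4$ the claim now follows from the bound for forms in four variables.

For $n\ge5$ there is no such $\Sigma'$. Indeed, $x$ lies in the plane orthogonal to $T_xZ$ with respect to $Q$, and this plane meets $Y$ in at most a curve. So the tangent spaces of $Z'$ form a family of dimension at least $n-3\ge2$. They have codimension one in $\Sigma'$, so infinitely many of them pass through a general point of $\Sigma'$. Their union is dense in $\Sigma'$ and lies in the tangent hyperplane at that point. Thus $\Sigma'$ would be a hyperplane. The claim follows.

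We now count triples $(v,p,\xi)$ according to the dimension of $Z_v$ modulo $p$, noting that $v$ is non-zero modulo $p$.

Dimension at most $n-4$ contributes $O(\lambda^nP^{n-3})$.

Dimension $n-3$ requires $v$ to reduce into $\Sigma$. If $v\notin\Sigma$, this happens for only $O(1)$ primes $p>P$, since $|v|\le H^C$. By the claim, the contribution is $O(\lambda^nP^{n-3}+\lambda^{n-2+\ve}P^{n-2})$.

In dimension $n-2$, the vector $v$ is orthogonal modulo $p$ to a whole component of $Z$. The linear span of a component has dimension at least $n-1$, and this dimension is preserved modulo large primes. So $v$ is proportional, modulo a prime above $p$, to one of finitely many algebraic integer vectors $w\ne0$, each orthogonal to a geometric component of $Z$. By our assumption, $w$ is not proportional to a rational vector. Use the coordinates of $\gamma_0^{-1}v$ and $\gamma_0^{-1}w$, numbered so that $w_2\ne0$ and $w_1/w_2\notin\QQ$. Then either $p$ divides the norm of $w_2$, or $(v_1,v_2)\ne(0,0)$ and $p$ divides the non-zero norm of $v_1w_2-v_2w_1$. This leaves $O(\lambda^2)$ primes in all, and hence $O(\lambda^2P^{n-2})$ pairs $(p,\xi)$.

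Since $\lambda^2\ll P$ and $n\ge4$, all three contributions are acceptable.
\end{proof}

Consider the pairs $(p,\xi)$ for which the first minimum has order $\lambda$, and put $B=T/(P\lambda)$. In a reduced basis of $p\Lambda_{p,\xi}$, with origin at a point of $S_{p,\xi}$, the points of $S_{p,\xi}$ have integral coordinates of size $O(B)$. By Lemma \ref{hyp} they lie on $O(1)$ varieties of bounded degree and dimension at most $n-2$, and those of dimension $n-2$ are not linear. Pila's bound gives
$$
\#S_{p,\xi}\ll H^\ve(1+B)^{n-5/2}.
$$
By Lemma \ref{short}, the number of these pairs is
$$
\ll H^\ve\min\bigl(P^{n-1},(T/B)^{n-2}\bigr)=H^\ve T^{n-2}\max(P^\zeta,B)^{-(n-2)}.
$$
The product of the two bounds is $O(H^{2\ve}T^{n-2}P^{-\zeta/2})$. Summing over dyadic $\lambda$ proves \eqref{goal}.

\subsection{The case $n=3$}
There are $O(P^2)$ pairs $(p,\xi)$, and $T=P^{2+\zeta}$. So it suffices to show that
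\begin{equation}\label{three}
\#S_{p,\xi}\ll H^\ve P^{3\zeta/5}.
\end{equation}
By Lemma \ref{hyp}, we need only count the points on one absolutely irreducible curve $\mathcal C\subset Y$ of bounded degree. We may assume that $\mathcal C$ is defined over $\QQ$, so that it is not a line, and that it contains at least three of the points.

Suppose that $\mathcal C$ is not planar, so that its degree is at least $3$. If the points are coplanar, there are $O(1)$ of them. Otherwise their differences generate a lattice of rank $3$, with successive minima at most $2T$ and with determinant at least $p^6$. In a reduced basis the points have coordinates $u_i\ll B_i$, where
$$
B_1\ge B_2\ge B_3\ge1,\qquad B_1B_2B_3\ll T^3/P^6=P^{3\zeta}.
$$
Pila's bound gives $O(B_1^{1/3+\ve})$ points. Each value of $u_3$ occurs $O(1)$ times, which gives $O(B_3)$ points. As $\min(B_1^{1/3},B_3)^5\le B_1B_3^2\ll P^{3\zeta}$, we obtain \eqref{three}.

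It remains to treat a conic cut out by a rational plane. Let $w$ be a primitive integral vector normal to the plane with respect to $Q$. Since the plane contains three of our points, $|w|\le H^C$. If $Q(w)\ne0$, the quadratic part of the conic has rank $2$, and there are $O(H^\ve)$ points.

Finally, let $Q(w)=0$. The group $\Gamma$ has finitely many orbits on rational isotropic lines. So there is a basis $e_1,e_2,e_3$ of $\QQ^3$, which is a $\Gamma$-translate of one of finitely many fixed bases, with the following properties. The vector $e_3$ is a multiple of $w$, integral vectors have integral coordinates $u_1,u_2,u_3$, and $\mathcal C$ is given by
$$
u_2^2-u_1u_3=m',\qquad u_1=k.
$$
Here $m'=O(1)$ is a non-square integer, so that $0<|k|\le H^C$.

Let $u'$ be the coordinate vector of one of our points. Any other point is congruent to it modulo $p$. Writing $u_2=u_2'+pz$, we deduce that
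$$
z(2u_2'+pz)\equiv0\pmod k.
$$
Since $\gcd(2u_2',k)$ divides $4m'$, this confines $z$ to $O(H^\ve)$ classes modulo $k$. Moreover
$$
x=ke_1+u_2e_2+k^{-1}(u_2^2-m')e_3,
$$
and $|e_3|_0\gg1$. So some coordinate of $\gamma_0^{-1}x$ is a quadratic polynomial in $z$ whose leading coefficient has size $\gg p^2/|k|$. The condition $|x|_0\le T$ then confines $z$ to two intervals of length $O(\sqrt{T|k|}/p)$. The number of points is therefore
$$
\ll H^\ve\bigl(1+\sqrt T/P\bigr)\ll H^\ve P^{\zeta/2}.
$$
This proves \eqref{three}, and completes the proof of Proposition \ref{large}.

\end{document}
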